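\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\def\br{\blacktriangleright}
\def\s{\subseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\refl}{Refl}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\dec}{dec}

\title[Reflection and the power of small singulars]{Simultaneous stationary reflection and\\ the power of small singular cardinals}
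\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We combine the largest possible amount of simultaneous stationary reflection with failures of the singular cardinals hypothesis
at small cardinals of any cofinality, allowing infinite gaps. The following is a special case.

{\bf Theorem.} Assume $\gch$ and that some $\kappa$ is $\kappa^+$-supercompact.
For $\eta\in\{\omega,\omega_1\}$ and every nonzero $\alpha<\eta^+$, there is a forcing extension in which
$\aleph_\eta$ is a strong limit, $2^{\aleph_\eta}=\aleph_{\eta+\alpha+1}$,
and any fewer than $\eta$ stationary subsets of $\aleph_{\eta+1}$ reflect simultaneously.
For $\eta=\omega$, $\gch$ holds below $\aleph_\omega$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Magidor proved that $\gch$ may fail for the first time at $\aleph_\omega$ \cite{Mag77},
and also that every stationary subset of $\aleph_{\omega+1}$ may reflect \cite{Mag82}.
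Later, Shelah \cite{Sh83} and Gitik and Magidor \cite{GM} showed that a strong limit $\aleph_\omega$
can have power $\aleph_{\alpha+1}$ for any infinite countable $\alpha$.
The two phenomena pull in opposite directions. Strong forms of reflection imply the singular cardinals hypothesis ($\sch$),
and the usual ways of violating $\sch$ leave non-reflecting stationary sets behind.
How much reflection can coexist with how large a failure of $\sch$?

Building on Sharon's thesis \cite{Sharon}, Poveda, Rinot and Sinapova \cite{PRS1,PRS2} started from $\omega$ supercompact cardinals with limit $\kappa$,
and obtained $2^\kappa=\kappa^{++}$ together with the simultaneous reflection of finitely many stationary subsets of $\kappa^+$.
For a singular $\kappa$ that remains a limit of large cardinals, Ben-Neria, Hayut and Unger \cite{BHU} and Gitik \cite{Gitik}
handled every cofinality and arbitrarily large values of $2^\kappa$, using infinitely many supercompacts.
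At small cardinals, the closest earlier results are as follows.
\begin{itemize}
\item At $\aleph_\omega$, the value $2^{\aleph_\omega}=\aleph_{\omega+2}$ was combined with reflection at $\aleph_{\omega+1}$ in \cite{PRS3},
with $\gch$ below $\aleph_\omega$, and in \cite{BHU}, for finitely many sets and from a partially supercompact cardinal.
\item Benhamou and Sinapova \cite{BS} used uncountably many supercompacts to make $\sch$ fail at $\aleph_{\omega_1}$
while every single stationary subset of $\aleph_{\omega_1+1}$ reflects.
\item A recent preprint of Oren \cite{Oren} obtains countable simultaneous reflection at $\aleph_{\omega_1+1}$
from a $\kappa^+$-supercompact $\kappa$. Its theorems do not involve a failure of $\sch$.
\end{itemize}
Here we treat all indices, all cofinalities and infinite gaps by one construction.

\begin{theorem}\label{main}
Suppose that $\gch$ holds and $\kappa$ is $\kappa^+$-supercompact.
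Let $\delta<\kappa$ be such that $\aleph_\delta$ is singular, put $\eta:=\cf(\delta)$, and let $1\le\alpha<\eta^+$.
Then there is a forcing extension, preserving all cardinals $\le\eta^+$, in which:
\begin{enumerate}
\item $\aleph_\delta$ is a strong limit cardinal of cofinality $\eta$;
\item $2^{\aleph_\delta}=\aleph_{\delta+\alpha+1}$;
\item every collection of fewer than $\eta$ stationary subsets of $\aleph_{\delta+1}$ reflects simultaneously;
\item if $\eta=\omega$, then $\gch$ holds below $\aleph_\delta$.
\end{enumerate}
\end{theorem}

Thus, at $\aleph_\omega$ the gap may be any countable successor ordinal $\ge2$.
At $\aleph_{\omega_1}$ it may be any successor ordinal in $[2,\omega_2)$, and countably many sets reflect together.
Ben-Neria, Hayut and Unger \cite[\S1]{BHU} asked whether one partially supercompact cardinal suffices for
reflection together with the failure of $\sch$ at an uncountable cofinality. The theorem shows that it does.

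\begin{remark}
Clause~(3) cannot hold for collections of size $\eta$, by \cite[Corollary~5.4]{PRS1}.
Clause~(4) cannot hold for $\eta>\omega$, by Silver's theorem.
By K\"onig's lemma, Clause~(2) covers every value below $\aleph_{\delta+\eta^+}$ that a failure of $\sch$ could produce.
We do not obtain $2^{\aleph_\omega}\ge\aleph_{\omega_1}$.
To our knowledge, this is not known to be consistent for a strong limit $\aleph_\omega$ even without reflection.
\end{remark}

Let us describe the proof. We iterate a single extender $\eta$ times, obtaining models $M_\xi$,
and build a generic extension $N$ of the last model $M_\eta$.
For every successor $\xi<\eta$, $N$ is contained in a generic extension $N_\xi$ of $M_\xi$ that satisfies enough reflection.
A stationary set of $N$ will reflect once its preimage in $N_\xi$ is stationary, and to secure this, the clubs of $N_\xi$ must leave a trace in $N$.
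So, at each step, we write all the relevant functions of $N_\xi$ into a new Cohen generic, along the range of the ultrapower map.
The same Cohen generic blows up the power set and kills the points of critical cofinality.
Its conditions are taken from the model obtained \emph{after} the latest L\'evy collapse.
This is what allows $N_\xi$ to satisfy reflection beyond limit stages.

Several ingredients are borrowed. Viewing Prikry-type extensions inside iterated ultrapowers goes back to Bukovsk\'y and Dehornoy (see \cite{Deh,Hayut}).
Proving reflection by pulling stationary sets back and pushing clubs forward is the method of Hayut and Unger \cite{HU} and of \cite{BHU},
and it is noted in \cite{HU} that Bukovsk\'y's theorem can replace an explicit forcing.
Altering a generic on the range of an embedding is Woodin's surgery (see \cite{Cum}); for its use with extenders, see \cite{Mer}.
Exhausting an infinite gap by small sets of cardinals comes from \cite{Sh83,GM}.

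\subsection{Notation and conventions}
Stronger conditions are smaller. A forcing is \emph{$\rho$-closed} if all its decreasing sequences of length $<\rho$ have lower bounds.
$E^\mu_\nu$ and $E^\mu_{<\nu}$ are the sets of ordinals below $\mu$ of cofinality $\nu$ and $<\nu$, respectively.
$\refl({<}\nu,S,T)$ says that any fewer than $\nu$ stationary subsets of $S$ are all stationary below one and the same point of $T$ of uncountable cofinality.
For an inner model $M$ and a subset $Y$ of an element of $M$, $M[Y]$ is the least inner model of $\zfc$ containing $M\cup\{Y\}$.
Standard facts about extenders, master conditions and L\'evy collapses may be found in \cite{Cum}.

\section{Suitable cardinals}

We begin with two known facts and a form of Laver's term forcing.

\begin{fact}[Easton]\label{easton}
Let $\rho$ be regular and uncountable, $\mathbb P$ be $\rho$-cc and $\mathbb Q$ be $\rho$-closed.
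Any generic filters $G\s\mathbb P$ and $H\s\mathbb Q$ are mutually generic,
and every sequence of ordinals of length $<\rho$ in $V[G\times H]$ lies in $V[G]$.
\end{fact}

\begin{fact}[Bukovsk\'y \cite{Buk}; see also \cite{FFS}]\label{buk}
Let $M$ be an inner model of $N$, both satisfying $\zfc$, and let $\rho$ be regular and uncountable in $M$.
Suppose that for every function $u\in N$ from an ordinal to the ordinals, there is a function $v\in M$
such that $u(i)\in v(i)$ and $|v(i)|^M<\rho$ for all $i\in\dom(u)$.
Then $N$ is a generic extension of $M$ by a $\rho$-cc forcing.
\end{fact}

For a regular $\rho$, let $\mathbb Q(\rho,\langle\Lambda_x\mid x\in I\rangle)$ denote the ${<}\rho$-support product of the trees ${}^{<\rho}\Lambda_x$.
We call the coordinates of a condition its \emph{rows}.
In particular, $\col(\nu,{<}\kappa)=\mathbb Q(\nu,\langle\beta\mid\nu\le\beta<\kappa\rangle)$.

\begin{lemma}[Decoding]\label{decoding}
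Let $G$ be generic for a $\rho$-cc forcing $\mathbb P$, and let $\vec\beta=\langle\beta_x\mid x\in I\rangle\in V$ be a sequence of ordinals.
Suppose that $\vec\Lambda\in V$, and that each name for an element of ${}^{<\rho}\beta_x$ is forced to equal a name in $\Lambda_x$.
For $a\in\mathbb Q(\rho,\vec\Lambda)^V$, let $\dec_G(a)(x)$ be the concatenation of the $G$-values of those entries of $a(x)$
that are names for elements of ${}^{<\rho}\beta_x$.
Then $\dec_G$ is a projection from $\mathbb Q(\rho,\vec\Lambda)^V$ to $\mathbb Q(\rho,\vec\beta)^{V[G]}$.
\end{lemma}
\begin{proof}
As $\rho$ remains regular, the map is well-defined, and it preserves the order.
Let $q\le\dec_G(a)$. Cover the support of $q$ by a set $d\in V$ of size $<\rho$.
Using a name for $q$, choose in $V$ names $\sigma_x\in\Lambda_x$, for $x\in d$,
such that the $G$-value of $\sigma_x$ is the part of $q(x)$ beyond $\dec_G(a)(x)$.
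Append $\sigma_x$ to $a(x)$ for each $x\in d$. The resulting $a'\le a$ satisfies $\dec_G(a')\le q$.
\end{proof}

\begin{definition}\label{suitable}
Let $\kappa$ be inaccessible and $\alpha<\kappa$. Put $\mu:=\kappa^+$, $\lambda:=\kappa^{+\alpha+1}$ and $\theta:=\lambda^{++}$.
We say that $\kappa$ is \emph{$\alpha$-suitable} iff:
\begin{enumerate}
\item there is a $(\kappa,\theta)$-extender $E$ with $H_\theta\s\ult(V,E)$ and $\theta<j_E(\kappa)$;
\item for every regular uncountable $\nu<\kappa$ and every forcing $\mathbb B\in H_\nu$, the forcing
$$\add(\mu,1)\times\bigl(\mathbb B*\dot{\col}(\nu,{<}\kappa)*\dot{\add}(\mu,1)\bigr)$$
forces $\refl({<}\nu,E^\mu_{<\nu},E^\mu_\nu)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{prep}
Suppose that $\gch$ holds and $\kappa$ is $\kappa^+$-supercompact.
In a cofinality-preserving extension satisfying $\gch$, for every $\alpha<\kappa$, there are unboundedly many $\alpha$-suitable cardinals below $\kappa$.
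\end{lemma}
\begin{proof}
Force with the Easton-support iteration of $\add(\rho^+,1)$ over the inaccessible $\rho\le\kappa$, and call the extension $V$.
Cofinalities and $\gch$ are preserved, and by Silver's master condition argument, $\kappa$ remains $\mu$-supercompact for $\mu:=\kappa^+$.
Since $\add(\mu,1)$ is equivalent to its square, an extension of $V$ by $\add(\mu,1)$ is an extension of the original model by the same iteration.
So $\kappa$ is $\mu$-supercompact there, too.

\begin{claim}
Definition~\ref{suitable}(2) holds at $\kappa$.
\end{claim}
\begin{proof}
This is Baumgartner's argument \cite{Bau}. Let $V_1$ be an extension by $\add(\mu,1)\times\mathbb B$.
There, $2^\kappa=\mu$ and some $e:V_1\to M$ witnesses that $\kappa$ is $\mu$-supercompact.
By Fact~\ref{easton}, the rest of the forcing is $\col(\nu,{<}\kappa)*\dot{\add}(\mu,1)$ as computed in $V_1$.
Let $G*F$ be generic for it, and let $\mathcal T\in V_1[G*F]$ be a family of fewer than $\nu$ stationary subsets of $E^\mu_{<\nu}$.

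In $M[G]$, $\col(\nu,[\kappa,e(\kappa)))$ is equivalent to its product with $\add(\mu,1)$.
So, after a $\nu$-closed forcing over $V_1[G*F]$, $e$ lifts to $e:V_1[G]\to M[G']$ with $F\in M[G']$.
Now $\bigcup e[F]$ is a condition in $e(\add(\mu,1))$. Forcing below it is again $\nu$-closed, and lifts $e$ to $V_1[G*F]$.

As $\kappa^{<\nu}=\kappa$ in $V_1[G*F]$, $\nu$-closed forcing preserves stationary subsets of $E^\mu_{<\nu}$.
The ordinal $\sup e[\mu]<e(\mu)$ has cofinality $\nu$ in the target model, and $e$ is continuous at points of cofinality $<\nu$.
Hence $e(T)$ is stationary below $\sup e[\mu]$ for every $T\in\mathcal T$. The claim follows by elementarity.
\end{proof}

Now let $e:V\to M$ witness that $\kappa$ is $\mu$-supercompact, and let $\alpha<\kappa$.
Clause~(2) is a statement about $H_{\mu^+}$, so it holds in $M$.
Let $\theta:=(\kappa^{+\alpha+3})^M$ and let $E$ be the $(\kappa,\theta)$-extender derived from $e$.
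Since $2^\kappa=\mu$, we have $E\in M$.
By $\gch$, some enumeration of $H_\theta^M$ of length $\theta$ has the form $e(w)(\kappa)$.
So $H_\theta^M\s\ult(V,E)$ and $\theta<j_E(\kappa)$.
As $V_{\kappa+1}\s M$, the models $\ult(V,E)$ and $\ult(M,E)$ agree below rank $j_E(\kappa)$.
Thus $\kappa$ is $\alpha$-suitable in $M$, and the lemma follows by reflection.
\end{proof}

\section{The iteration and the generic filters}\label{setup}

From here until the end of Section~\ref{reflsection}, suppose that:
\begin{itemize}
\item $\gch$ holds, $\aleph_\delta$ is singular, $\eta=\cf(\delta)$, and $1\le\alpha<\eta^+$;
\item $\kappa>\delta$ is $\alpha$-suitable, and $\mu,\lambda,\theta,E$ are as in Definition~\ref{suitable}.
\end{itemize}
Write $\delta=\delta_0+\varepsilon$, where $\varepsilon$ is infinite and additively indecomposable, and $\aleph_{\delta_0}\ge\eta$.
Then $\cf(\varepsilon)=\eta$. Fix an increasing sequence $\langle\varepsilon_\xi\mid\xi<\eta\rangle$ cofinal in $\varepsilon$,
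and a partition $\langle S_\xi\mid\xi<\eta\rangle$ of $E^\mu_\kappa$ into stationary sets.
Fix also a large regular $\chi$ and a well-ordering $\lhd$ of $H_\chi$.

\subsection{The iterated ultrapower}
Let $\langle M_\xi,j_{\zeta,\xi}\mid\zeta\le\xi\le\eta\rangle$ be the linear iteration of $V$ by $E$ and its images, with direct limits at limit stages.
Write $j_\xi:=j_{0,\xi}$, and let $\kappa_\xi,\mu_\xi,\lambda_\xi,\theta_\xi$ be the images of $\kappa,\mu,\lambda,\theta$ under $j_\xi$.
For $\zeta<\xi$, the critical point of $j_{\zeta,\xi}$ is $\kappa_\zeta$, we have $\theta_\zeta<\kappa_{\zeta+1}$, and $H_{\theta_\zeta}^{M_\zeta}\s M_\xi$.
The sequence $\langle\kappa_\xi\mid\xi\le\eta\rangle$ is continuous.
Since ${}^\kappa\theta\s H_\theta$, the model $M_{\zeta+1}$ is closed under $\kappa_\zeta$-sequences from $M_\zeta$.

\begin{lemma}\label{width}
For $\zeta\le\xi\le\eta$, every element of $M_\xi$ belongs to $j_{\zeta,\xi}(x)$ for some $x\in M_\zeta$ of size $\le\kappa_\zeta$ in $M_\zeta$.
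Consequently, $j_{\zeta,\xi}$ is continuous at every ordinal whose $M_\zeta$-cofinality is not $\kappa_\zeta$.
\end{lemma}
\begin{proof}
By induction on $\xi$, the limit case being immediate.
Any $y\in M_{\xi+1}$ lies in $j_{\xi,\xi+1}(z)$ for some $z$ of size $\le\kappa_\xi$.
Take $x$ with $z\in j_{\zeta,\xi}(x)$, and discard its elements of size $>\kappa_\zeta$. Then $y\in j_{\zeta,\xi+1}(\bigcup x)$.
\end{proof}

For $\xi<\eta$, define in $M_1$
$$\nu^\xi:=\theta^{+\varepsilon_\xi+1}\quad\text{and}\quad
\mathbb C_\xi:=\mathbb Q(\nu^\xi,\langle H_{|\beta|^+}\mid\nu^\xi\le\beta<\kappa_1\rangle).$$
Put $\nu_\xi:=j_\xi(\nu^\xi)$, so that $\nu_\xi=(\theta_\xi^{+\varepsilon_\xi+1})^{M_{\xi+1}}$.

\begin{lemma}
There is $\Gamma_\xi\in V$ which is $\mathbb C_\xi$-generic over $M_1$.
\end{lemma}
\begin{proof}
In $M_1$, $\mathbb C_\xi$ is a $\nu^\xi$-closed and $\kappa_1$-cc subset of $V_{\kappa_1}$.
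So each of its maximal antichains is $j_1(u)(a)$ for some $u:[\kappa]^{<\omega}\to V_\kappa$ and $a\in[\theta]^{<\omega}$.
For a fixed $u$, one dense open set of $M_1$ refines all of these $\theta$ antichains.
There are $\mu$ functions $u$, and $\mathbb C_\xi$ is $\mu$-closed in $V$. So we can meet all these dense sets in $\mu$ steps.
\end{proof}

Fix such a sequence $\langle\Gamma_\xi\mid\xi<\eta\rangle$.

\subsection{Collapsing inside the gap}
As $\alpha<\eta^+$, we may write $[1,\alpha]$ as an increasing union $\bigcup_{\xi<\eta}d_\xi$ of closed sets of size $<\eta$, each containing $1$ and $\alpha$.
Define the full-support products
$$\mathbb K_\xi:=\prod_{\gamma\in d_\xi\cap\alpha}\col\bigl(\kappa^{+\gamma+1},\kappa^{+\min(d_\xi\setminus(\gamma+1))}\bigr)
\quad\text{and}\quad\mathbb K:=\prod_{\xi<\eta}\mathbb K_\xi.$$
Then $\mathbb K$ is $\mu^+$-closed and has size $\le\lambda$.

\begin{lemma}\label{gap}
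\begin{enumerate}
\item $\mathbb K_\xi$ collapses all but fewer than $\eta$ of the cardinals in $[\kappa,\lambda]$.
\item Let $\sigma\in[\mu,\lambda)$ be regular. For all large $\xi<\eta$, the forcing $\prod_{\xi\le\zeta<\eta}\mathbb K_\zeta$
is the product of a forcing of size $\le\sigma$ and a $\sigma^+$-closed forcing.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\gamma\in[1,\alpha]\setminus d_\xi$, then $\bar\gamma:=\max(d_\xi\cap\gamma)$ exists, and $\kappa^{+\gamma}$ is collapsed unless $\gamma=\bar\gamma+1$.

(2) Write $\sigma=\kappa^{+\beta+1}$ and suppose that $\beta+1\in d_\xi$.
The factors with $\gamma>\beta$ are $\sigma^+$-closed.
Each of the others has size $\le\sigma^{<\sigma}=\sigma$, and there are fewer than $\kappa$ of them.
\end{proof}

\subsection{The ambient universe}
Let
$$\mathbb A_\xi:=\mathbb Q(\mu,\langle H_\mu\mid x\in\lambda\times(\xi+1)\rangle),$$
and let $\mathbb A:=\prod_{\xi<\eta}\mathbb A_\xi$, with full support. This is a copy of $\add(\mu,\lambda)$.
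From now on we work in
$$V^*:=V[A\times K\times c],$$
a generic extension by $\mathbb A\times\mathbb K\times\col(\aleph_{\delta_0+1},\kappa)$.
We write $A_\xi$ and $K_\xi$ for the coordinates of $A$ and $K$.
The forcing is $\eta^+$-closed, so Lemma~\ref{width} gives the following.

\begin{lemma}\label{cover}
If $J\s\eta$ and $y_\zeta\in M_\zeta$ for $\zeta\in J$, then there is $x\in V$ of size $\le\kappa$ in $V$ with $y_\zeta\in j_\zeta(x)$ for all $\zeta\in J$.\qed
\end{lemma}

Since $\mathbb A\times\mathbb K$ is $\mu$-closed, Lemma~\ref{width} also shows that $j_\xi[A\times K]$ generates an $M_\xi$-generic filter.
So $j_\xi$ lifts to $V[A\times K]$. Put
$$A^\xi:=j_\xi(A)\restriction[\xi,\eta)\quad\text{and}\quad K^\xi:=j_\xi(K)\restriction[\xi,\eta),$$
and let $\mathbb A^\xi$ and $\mathbb K^\xi$ be the corresponding forcings of $M_\xi$.
Note that for $\zeta\le\xi\le\iota<\eta$, the filters $j_\xi(A_\iota)$ and $j_\xi(K_\iota)$
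are generated by the pointwise $j_{\zeta,\xi}$-images of the $\iota$-th coordinates of $A^\zeta$ and $K^\zeta$.

\begin{definition}
Let $\xi<\eta$. A set $X\in V$ is \emph{$\xi$-good} iff:
\begin{enumerate}
\item in $V$, $X\prec(H_\chi,\in,\lhd)$, $\kappa+1\s X$, $|X|=\kappa$ and ${}^{<\kappa}X\s X$;
\item $X\cap\mu\in S_\zeta$ for some $\zeta\ge\xi$;
\item $A\cap D\cap X\neq\emptyset$ for every dense open $D\s\mathbb A$ in $X$.
\end{enumerate}
We write $X_\iota$ for $j_\iota(X)$.
\end{definition}

\begin{lemma}\label{good}
For every $\xi<\eta$, every element of $H_\chi^V$ belongs to a $\xi$-good set.
\end{lemma}
\begin{proof}
Work in $V$, and let $z\in H_\chi$ and $a\in\mathbb A$.
As $\kappa^{<\kappa}=\kappa$ and $S_\xi\s E^\mu_\kappa$ is stationary, some $X$ containing $z$ and $a$ satisfies (1) and (2).
Build a decreasing $\kappa$-sequence in $X$ below $a$ that meets all dense open sets in $X$. Any lower bound forces~(3).
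\end{proof}

\section{The approximating models}

We shall define, by recursion on $\xi\le\eta$, functions
$$F_\xi:\lambda_\xi\times\xi\times\mu_\xi\to\mu_\xi$$
and, for successor $\xi$, a forcing $\mathbb P_\xi\in M_\xi$ with an $M_\xi$-generic filter $G_\xi$.
The \emph{history} at $\xi$ is $h_\xi:=\langle(\kappa_\zeta,G_{\zeta+1})\mid\zeta<\xi\rangle$.
For successor $\xi$, put
$$W_\xi:=M_\xi[G_\xi]\quad\text{and}\quad
\mathbb F_\xi:=\mathbb Q(\mu_\xi,\langle\mu_\xi\mid x\in\lambda_\xi\times\xi\rangle)^{W_\xi}.$$
We view conditions of $\mathbb F_\xi$ as partial functions on $\lambda_\xi\times\xi\times\mu_\xi$,
and identify $F_\xi$ with the filter of conditions that it contains. Finally, put
$$N_\xi:=W_\xi[F_\xi][A^\xi][K^\xi].$$

The recursion will maintain the following requirements.
\begin{enumerate}
\item[(R1)] If $\xi=\zeta+1$, then $\mathbb P_\xi=\mathbb B_\zeta*\dot{\col}(\nu_\zeta,{<}\kappa_\xi)$
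for some $\mathbb B_\zeta\in H_{\theta_\zeta}^{M_\zeta}$, and $h_\xi\in W_\xi$.
We use names of rank $<\kappa_\xi$, so that $\mathbb P_\xi$ is a $\kappa_\xi$-cc subset of $V_{\kappa_\xi}^{M_\xi}$.
\item[(R2)] If $\xi$ is a successor, then $F_\xi\times A^\xi$ is $\mathbb F_\xi\times\mathbb A^\xi$-generic over $W_\xi$.
Moreover, for every $\xi$-good $X$, it meets $D\cap X_\xi[G_\xi]$ for every dense open $D\in X_\xi[G_\xi]$.
\item[(R3)] If $\iota<\zeta\le\xi$, $i<\lambda_\zeta$ and $\gamma<\mu_\zeta$, then
$$F_\xi(j_{\zeta,\xi}(i),\iota,j_{\zeta,\xi}(\gamma))=j_{\zeta,\xi}(F_\zeta(i,\iota,\gamma)).$$
\item[(R4)] If $\xi<\eta$ and $X$ is $\xi$-good, then $X_\xi$ is closed under $F_\xi$.
\item[(R5)] If $\zeta\le\xi$ is a successor, then $h_\xi,F_\xi\in N_\zeta$.
\end{enumerate}

Regarding (R2), note that $V_{\kappa_\xi}^{M_\xi}\s X_\xi$. So $\mathbb P_\xi\in X_\xi$ and $\mathbb P_\xi\s X_\xi$.
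Hence $X_\xi[G_\xi]\prec H_{j_\xi(\chi)}^{W_\xi}$ and $X_\xi[G_\xi]\cap M_\xi=X_\xi$.
By the chain condition and the closure of $X_\xi$, every subset of $X_\xi$ in $W_\xi$ of size $<\kappa_\xi$ belongs to $X_\xi[G_\xi]$.

\subsection{Consequences of the requirements}

\begin{lemma}\label{Nxi}
Suppose that $\xi=\zeta+1$ and that (R1) and (R2) hold at $\xi$.
\begin{enumerate}
\item $N_\xi$ is a generic extension of $M_\xi$ by $\mathbb R_\xi\times\mathbb K^\xi$,
where $\mathbb R_\xi:=(\mathbb P_\xi*\dot{\mathbb F}_\xi)\times\mathbb A^\xi$ is $\mu_\xi^+$-cc. The product has size $\lambda_\xi$.
\item Every subset of $\mu_\xi$ in $N_\xi$ lies in the extension by $\mathbb R_\xi$,
and every $\kappa_\xi$-sequence of ordinals in $N_\xi$ lies in $W_\xi$.
\item $N_\xi\models\refl({<}\nu_\zeta,E^{\mu_\xi}_{<\nu_\zeta},E^{\mu_\xi}_{\nu_\zeta})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{easton}, $\mathbb A^\xi\times\mathbb K^\xi$ adds no $\kappa_\xi$-sequences of ordinals to $W_\xi$. So $\mathbb F_\xi$ remains $\mu_\xi$-closed after it.
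View $\mathbb R_\xi$ as $\mathbb A^\xi$, followed by $\mathbb P_\xi$, followed by $\mathbb F_\xi$.
The equation $2^{\kappa_\xi}=\mu_\xi$ holds before each step, so each step is $\mu_\xi^+$-cc.
As $\mathbb K^\xi$ is $\mu_\xi^+$-closed in $M_\xi$, Fact~\ref{easton} yields (1) and (2).

For (3), a given sequence of fewer than $\nu_\zeta$ stationary sets lies, by (1) and (2),
in an extension of $W_\xi$ by $\mu_\xi$ many rows of $\mathbb F_\xi$ and of $\mathbb A^\xi$, indexed by sets in $M_\xi$.
This is an extension of $M_\xi$ by the forcing of Definition~\ref{suitable}(2), with $\mathbb B=\mathbb B_\zeta$ and $\nu=\nu_\zeta$.
So the sets reflect there at a common point of cofinality $\nu_\zeta$. By (2), they reflect at that point in $N_\xi$.
\end{proof}

\begin{lemma}\label{generic}
Suppose that $\xi\le\eta$ is a limit ordinal and that the requirements hold below $\xi$.
Let $Y$ be a subset of an element of $M_\xi$, with $Y\in N_\zeta$ for all successor $\zeta<\xi$.
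Then $M_\xi[Y]$ is a generic extension of $M_\xi$ by a $\lambda_\xi^+$-cc forcing.
\end{lemma}
\begin{proof}
We apply Fact~\ref{buk}. Let $u\in M_\xi[Y]$ be an ordinal-valued function, whose domain we may take to be $j_\xi(\tau)$ for some ordinal $\tau$.
For successor $\zeta<\xi$, both $M_\xi$ and $j_{\zeta,\xi}$ are definable in $N_\zeta$.
So $M_\xi[Y]\s N_\zeta$, and the partial function $u_\zeta:=j_{\zeta,\xi}^{-1}\circ u\circ j_{\zeta,\xi}$ is in $N_\zeta$.
By Lemma~\ref{Nxi}(1), there is a function $v_\zeta\in M_\zeta$ on $j_\zeta(\tau)$, with values of size $\le\lambda_\zeta$,
such that $u_\zeta(i)\in v_\zeta(i)$ whenever $u_\zeta(i)$ is defined.

Lemma~\ref{cover} gives $x$ with $v_\zeta\in j_\zeta(x)$ for all these $\zeta$. In $M_\xi$, define
$$v(i):=\bigcup\{w(i)\mid w\in j_\xi(x)\text{ is a function},\ i\in\dom(w),\ |w(i)|\le\lambda_\xi\}.$$
Then $|v(i)|\le\lambda_\xi$. Given $i$, choose a successor $\zeta$ such that $i$ and $u(i)$ are in the range of $j_{\zeta,\xi}$.
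Then $u(i)\in j_{\zeta,\xi}(v_\zeta)(i)\s v(i)$.
\end{proof}

\subsection{The recursion}
Let $F_0:=\emptyset$. At a limit $\xi$, there is exactly one function $F_\xi$ satisfying (R3),
and it is determined by any final segment of $\langle F_\zeta\mid\zeta<\xi\rangle$.
Requirement (R4) at $\xi$ follows from (R4) below $\xi$, since $X_\xi=j_{\zeta,\xi}(X_\zeta)$.

Now suppose that $\xi<\eta$ and that stage $\xi$ is complete. Write $j:=j_{\xi,\xi+1}$. We pass to $\xi+1$ in three steps.

\medskip\noindent\textbf{Step 1: The small forcing.}
We define $\mathbb B_\xi\in H_{\theta_\xi}^{M_\xi}$ and an $M_\xi$-generic $Z_\xi\s\mathbb B_\xi$
such that $h_\xi$ and $j_\xi(K_\xi)$ belong to $M_\xi[Z_\xi]$.

$\br$ If $\xi=0$, let $\mathbb B_0:=\col(\aleph_{\delta_0+1},\kappa)\times\mathbb K_0$ and $Z_0:=c\times K_0$.

$\br$ If $\xi$ is a successor, let $\mathbb B_\xi:=\mathbb P_\xi\times j_\xi(\mathbb K_\xi)$ and $Z_\xi:=G_\xi\times j_\xi(K_\xi)$.

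$\br$ If $\xi$ is a limit, code $(h_\xi,F_\xi,j_\xi(K_\xi))$ in the natural way as a subset $Y$ of $H_{\lambda_\xi}^{M_\xi}$.
By (R5) and Lemma~\ref{generic}, $Y$ is generic over $M_\xi$ for a $\lambda_\xi^+$-cc complete Boolean algebra.
Pass to the complete subalgebra generated by the $\lambda_\xi$ Boolean values of a name for $Y$. It has size at most $2^{\lambda_\xi}=\lambda_\xi^+$.
So there is a pair $(\mathbb B,\dot Y)\in H_{\theta_\xi}^{M_\xi}$ such that $\mathbb B$ is completely generated in $M_\xi$ by the values of $\dot Y$,
and $Y=\dot Y^Z$ for some $M_\xi$-generic $Z$. For such a pair, $Z$ is unique and belongs to $M_\xi[Y]$.
Take the $j_\xi(\lhd)$-least pair, and let $\mathbb B_\xi:=\mathbb B$ and $Z_\xi:=Z$.
In this case $F_\xi\in M_\xi[Z_\xi]$ as well.

\smallskip
In all cases, $\mathbb B_\xi\in M_{\xi+1}\s M_\xi$, so $Z_\xi$ is generic over $M_{\xi+1}$.
A nice name for a subset of $H_{\lambda_\xi}^{M_\xi}$ lies in $H_{\theta_\xi}^{M_\xi}$. Therefore:
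\begin{equation}\label{transfer}\tag{$*$}
\text{every subset of $H_{\lambda_\xi}^{M_\xi}$ in $M_\xi[Z_\xi]$ belongs to $M_{\xi+1}[Z_\xi]$.}
\end{equation}

\noindent\textbf{Step 2: The collapse.}
The filter $j_\xi(\Gamma_\xi)$ is $M_{\xi+1}$-generic for the $\nu_\xi$-closed forcing $j_\xi(\mathbb C_\xi)$, and $|\mathbb B_\xi|<\nu_\xi$.
By Fact~\ref{easton} and Lemma~\ref{decoding}, decoding it with $Z_\xi$ gives an $M_{\xi+1}[Z_\xi]$-generic filter
for $\col(\nu_\xi,{<}\kappa_{\xi+1})^{M_{\xi+1}[Z_\xi]}$.
Let $G_{\xi+1}$ be $Z_\xi$ followed by this filter. By \eqref{transfer}, (R1) holds at $\xi+1$.

\medskip\noindent\textbf{Step 3: The Cohen generic.}
In the same way, decoding $j_{\xi+1}(A_\xi)$ with $G_{\xi+1}$ gives an $\mathbb F_{\xi+1}$-generic function
$$F^*:\lambda_{\xi+1}\times(\xi+1)\times\mu_{\xi+1}\to\mu_{\xi+1}.$$
We shall alter $F^*$, and first collect the information to be written into it.

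If $\xi$ is not a successor, let $\Phi_\xi:=F_\xi$.
If $\xi$ is a successor, then $M_\xi$ has $\lambda_\xi^{\mu_\xi}=\lambda_\xi$ nice $\mathbb R_\xi$-names for functions from $\mu_\xi$ to $\mu_\xi$.
Interpret the $j_\xi(\lhd)$-least enumeration of these names to get $\langle\varphi^\xi_i\mid i<\lambda_\xi\rangle$.
By Lemma~\ref{Nxi}(2), this lists all functions from $\mu_\xi$ to $\mu_\xi$ in $N_\xi$.
Extend $F_\xi$ to $\Phi_\xi$ by setting $\Phi_\xi(i,\xi,\gamma):=\varphi^\xi_i(\gamma)$.

Define a partial function $m$ by the following three rules:
\begin{enumerate}
\item[(a)] $m(j(i),\iota,j(\gamma)):=j(\Phi_\xi(i,\iota,\gamma))$, for $(i,\iota,\gamma)\in\dom(\Phi_\xi)$;
\item[(b)] $m(j(i),\xi,\kappa_\xi+1):=i$, for $i<\lambda_\xi$;
\item[(c)] $m(0,\xi,\sup j[\beta]):=j(\beta)$, for $\beta\in\bigcup_{\zeta\le\xi}j_\xi(S_\zeta)$.
\end{enumerate}
In (c), $\beta$ has $M_\xi$-cofinality $\kappa_\xi$, so $\sup j[\beta]$ is a limit ordinal below $j(\beta)$ and outside the range of $j$.
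The ordinal $\kappa_\xi+1$ is outside that range as well. So the rules do not conflict.
Let $F_{\xi+1}$ agree with $m$ on $\dom(m)$, and with $F^*$ elsewhere.

\smallskip
This completes the definition. Rule~(a) gives (R3).
As for (R5), let $\zeta$ be a successor. The recursion from stage $\zeta$ onwards, including its limit stages, refers only to
$M_\zeta$, the $j_\zeta$-images of the parameters fixed in $V$ in Section~\ref{setup}, and the objects $\mathbb P_\zeta,h_\zeta,F_\zeta,A^\zeta,K^\zeta$.
All of these are available in $N_\zeta$, and all our choices were canonical.
So $N_\zeta$ can run the recursion from stage $\zeta$, with the same outcome. It remains to prove the following.

\begin{lemma}
Requirements (R2) and (R4) hold at $\xi+1$.
\end{lemma}
\begin{proof}
Fix a $(\xi+1)$-good $X$. Write $X':=X_{\xi+1}=j(X_\xi)$, $G:=G_{\xi+1}$ and $m_X:=m\restriction X'$.
Put $\beta_X:=X_\xi\cap\mu_\xi$, so that $X'\cap\mu_{\xi+1}=j(\beta_X)$.

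\begin{claim}\label{claimsmall}
$m_X\in X'[G]$.
\end{claim}
\begin{proof}
First, $X_\xi$ is closed under $\Phi_\xi$. For $F_\xi$, this is (R4).
If $\xi$ is a successor, then the enumeration of names is in $X_\xi$.
So, for $i\in X_\xi\cap\lambda_\xi$ and $\gamma<\beta_X$, (R2) provides a condition in $X_\xi[G_\xi]$ that is in the generic filter and decides $\varphi^\xi_i(\gamma)$.
Hence $\varphi^\xi_i(\gamma)<\beta_X$.

Next, the values of $m_X$ lie in $X'$.
For Rule~(a), a triple $(j(i),\iota,j(\gamma))$ is in $X'$ only if $i,\gamma\in X_\xi$, so this follows from the preceding paragraph.
For Rule~(b), the values are below $\lambda_\xi<\kappa_{\xi+1}$.
For Rule~(c), $\sup j[\beta]\in X'$ implies $\beta\le\beta_X$.
Since $X$ is $(\xi+1)$-good, $\beta_X\notin\bigcup_{\zeta\le\xi}j_\xi(S_\zeta)$. So $\beta<\beta_X$ and $j(\beta)\in X'$.

Finally, $m_X$ is computed from $j\restriction(X_\xi\cap\lambda_\xi)$, $\langle j_\xi(S_\zeta)\mid\zeta\le\xi\rangle$ and $\Phi_\xi\restriction X_\xi$.
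The first is in $M_{\xi+1}$ by closure under $\kappa_\xi$-sequences, and the second is in $H_{\theta_\xi}^{M_\xi}$.
The third is in $M_\xi[Z_\xi]$: by Lemma~\ref{Nxi}(2) if $\xi$ is a successor, and by Step~1 otherwise.
By \eqref{transfer}, it is in $W_{\xi+1}$.

Thus $m_X\in W_{\xi+1}$ is a subset of $X'$ of size $\le\kappa_\xi<\kappa_{\xi+1}$. So it belongs to $X'[G]$.
\end{proof}

\begin{claim}\label{claimmeet}
If $D\in X'[G]$ is dense and open in $\mathbb F_{\xi+1}\times\mathbb A^{\xi+1}$, then $F_{\xi+1}\times A^{\xi+1}$ meets $D\cap X'[G]$.
\end{claim}
\begin{proof}
For $p\in\mathbb F_{\xi+1}$ with $\dom(m_X)\s\dom(p)$, let $p^m$ be the result of overwriting $p$ by $m_X$. Put
$$D_1:=\{(p,a)\mid\dom(m_X)\s\dom(p)\ \&\ (p^m,a)\in D\}.$$
This set is open. It is also dense: extend a given condition to cover $\dom(m_X)$, overwrite it, extend into $D$, and restore the overwritten values.
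By Claim~\ref{claimsmall}, $D_1\in X'[G]$.

Let $D_2\s j_{\xi+1}(\mathbb A_\xi)\times\mathbb A^{\xi+1}$ be the preimage of $D_1$ under the projection $\dec_G\times\mathrm{id}$.
Fix a name $\dot D_2\in X'$ for it that is forced to be dense and open.
In $M_{\xi+1}$, the forcing $\mathbb P_{\xi+1}$ has size $\kappa_{\xi+1}$, whereas $j_{\xi+1}(\mathbb A_\xi)\times\mathbb A^{\xi+1}$ is $\mu_{\xi+1}$-closed.
So the set $D_3$ of conditions forced by all of $\mathbb P_{\xi+1}$ to lie in $\dot D_2$ is dense and open. Also, $D_3\in X'$.

By the goodness of $X$ and the elementarity of the lifted $j_{\xi+1}$,
there is $(b,a)\in D_3\cap X'$ belonging to $j_{\xi+1}(A_\xi)\times A^{\xi+1}$.
Let $p:=\dec_G(b)$. Then $p\s F^*$ and $(p^m,a)\in D\cap X'[G]$.
Since $p\in X'[G]$ has size $\le\kappa_{\xi+1}$, its domain is contained in $X'$.
So $m$ and $m_X$ coincide on $\dom(p)$, and hence $p^m\s F_{\xi+1}$.
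\end{proof}

By Lemmas \ref{width} and \ref{good}, every dense open set in $W_{\xi+1}$ lies in $X_{\xi+1}[G]$ for some $(\xi+1)$-good $X$.
So Claim~\ref{claimmeet} gives both parts of (R2).
Applying the claim to the set of conditions that are defined at a given triple in $X'$ gives (R4).
\end{proof}

\section{Cardinal arithmetic in the limit}

Our model is
$$N:=M_\eta[h_\eta,F_\eta].$$
By (R5), $N\s N_\xi$ for every successor $\xi<\eta$. By Lemma~\ref{generic}, $N$ is a generic extension of $M_\eta$.

\begin{lemma}\label{below}
\begin{enumerate}
\item For successor $\xi<\eta$, $N$ and $W_\xi$ have the same subsets of $\kappa_\xi$.
\item In $N$, $\kappa_\eta=\aleph_\delta$ is a strong limit of cofinality $\eta$, and the cardinals $\le\eta^+$ are those of $V$.
\item If $\eta=\omega$, then $\gch$ holds in $N$ below $\kappa_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A subset of $\kappa_\xi$ in $N$ lies in $W_\xi$, by Lemma~\ref{Nxi}(2).
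Conversely, such a set in $W_\xi$ has a $\mathbb P_\xi$-name in $H_{\theta_\xi}^{M_\xi}\s M_\eta$, and $G_\xi\in N$.

(2) The cardinals $\le\aleph_{\delta_0+1}$ and the regularity of $\eta$ are preserved in $V^*$.
As $h_\eta\in N$, we get $\cf^N(\kappa_\eta)=\eta$.
For successor $\xi$ and $\tau<\kappa_\xi$, we have $2^\tau\le\kappa_\xi$ in $W_\xi$, and hence in $N$. So $\kappa_\eta$ is a strong limit.

The filter $c$ collapses $\kappa_0$ to $\aleph_{\delta_0+1}$.
Let $o_\xi$ be the order type of the set of $N$-cardinals in $[\kappa_\xi,\kappa_{\xi+1})$. By (1), we may compute it in $W_{\xi+1}$.
There, $j_\xi(K_\xi)$ leaves fewer than $\eta$ cardinals in $[\kappa_\xi,\lambda_\xi]$, by Lemma~\ref{gap}(1).
The $M_{\xi+1}$-cardinals in $[\theta_\xi,\nu_\xi]$ survive, and those in $(\nu_\xi,\kappa_{\xi+1})$ do not.
Since $\varepsilon\ge\eta$ is indecomposable, $\varepsilon_\xi\le o_\xi<\varepsilon$.
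Since $\cf(\varepsilon)=\eta$, it follows that $\sum_{\xi<\eta}o_\xi=\varepsilon$. So $\kappa_\eta=\aleph_{\delta_0+\varepsilon}=\aleph_\delta$.

(3) By (1), it suffices to show by induction that $\gch$ holds in each $W_{n+1}$.
As $d_n$ is finite, $j_n(\mathbb K_n)$ is a finite product of L\'evy collapses.
Forcing with them from the top down, each one is a L\'evy collapse of the current model, and so preserves $\gch$.
Thus $M_{n+1}[j_n(K_n)]$ satisfies $\gch$, and it has the same $H_{\mu_n}$ as $M_n$.
The other factor of $\mathbb B_n$ has size $\kappa_n$ and preserves $\gch$ over $M_n$, by the induction hypothesis if $n>0$.
So it preserves $\gch$ over $M_{n+1}[j_n(K_n)]$: below $\kappa_n$ this depends only on $H_{\mu_n}$, and from $\kappa_n$ on we count nice names.
Finally, $\col(\nu_n,{<}\kappa_{n+1})$ preserves $\gch$.
\end{proof}

\begin{lemma}\label{above}
In $N$, $\mu_\eta=\aleph_{\delta+1}$ and $\lambda_\eta=\aleph_{\delta+\alpha+1}$.
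\end{lemma}
\begin{proof}
As $\alpha<\kappa$, the $M_\eta$-regular cardinals in $[\mu_\eta,\lambda_\eta]$ are the ordinals $j_\eta(\tau)$ for $V$-regular $\tau\in[\mu,\lambda]$.
It suffices to show that each of them is regular in $N$. Towards a contradiction, suppose that $\rho:=\cf^N(j_\eta(\tau))<j_\eta(\tau)$.
For successor $\xi$, the map $j_{\xi,\eta}$ is continuous at $j_\xi(\tau)$ and $N\s N_\xi$. Hence
$$\cf^{N_\xi}(j_\xi(\tau))=\cf^{N_\xi}(\rho).$$
Now $\rho$ is regular in $M_\eta$, and $\rho\ne\kappa_\eta$. So there are two cases.

$\br$ Suppose that $\rho<\kappa_\eta$, and take a successor $\xi$ with $\rho<\kappa_\xi$.
By Lemma~\ref{Nxi}(2), $j_\xi(\tau)$ has cofinality $<\kappa_\xi$ in $W_\xi$. This contradicts the chain condition of $\mathbb P_\xi$.

$\br$ Suppose that $\rho=j_\eta(\sigma)$ for a regular $\sigma\in[\mu,\tau)$. Then $\cf^{N_\xi}(j_\xi(\tau))\le j_\xi(\sigma)$ for every successor $\xi$.
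By Lemmas \ref{gap}(2) and \ref{Nxi}(1), for large $\xi$, $N_\xi$ is an extension of $M_\xi$
by the product of a $j_\xi(\sigma^+)$-cc forcing and a $j_\xi(\sigma^+)$-closed forcing. This contradicts Fact~\ref{easton}.
\end{proof}

\begin{lemma}\label{power}
In $N$, $2^{\kappa_\eta}\ge\lambda_\eta$.
\end{lemma}
\begin{proof}
In $N$, define $t_i:\eta\to\kappa_\eta$ for $i<\lambda_\eta$ by letting $t_i(\xi):=F_\eta(i,\xi,\kappa_\xi+1)$ if this is below $\kappa_\eta$, and $t_i(\xi):=0$ otherwise.
Suppose that $i=j_{\xi,\eta}(\bar i)$. Both $\bar i$ and $\kappa_\xi+1$ are below the critical point of $j_{\xi+1,\eta}$.
So Rule~(b) and (R3) give $t_i(\xi)=\bar i$.
Any two ordinals below $\lambda_\eta$ lie in the range of a single $j_{\xi,\eta}$, so $i\mapsto t_i$ is injective.
\end{proof}

\section{Simultaneous stationary reflection}\label{reflsection}

For $x\s\lambda_\eta$ in $N$ of size $\le\kappa_\eta$, let $C(x)$ be the set of nonzero limit $\beta<\mu_\eta$ such that $F_\eta[x\times\eta\times\beta]\s\beta$.
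By Lemma~\ref{above}, this is a club in $N$.

\begin{lemma}\label{critical}
No element of $C(\{0\})$ has cofinality $\kappa_\eta$ in $M_\eta$.
\end{lemma}
\begin{proof}
Suppose that $\beta<\mu_\eta$ has $M_\eta$-cofinality $\kappa_\eta$. Then $\beta\in j_\eta(S_\zeta)$ for some $\zeta<\eta$.
Pick $\xi\ge\zeta$ such that $\beta=j_{\xi,\eta}(\bar\beta)$ for some $\bar\beta$, and put $\gamma:=j_{\xi+1,\eta}(\sup j_{\xi,\xi+1}[\bar\beta])$.
Then $\gamma<\beta$, while Rule~(c) and (R3) give $F_\eta(0,\xi,\gamma)=\beta$.
\end{proof}

For $T\s\mu_\eta$ in $N$ and successor $\xi<\eta$, put $T_\xi:=j_{\xi,\eta}^{-1}[T]$. This is a subset of $\mu_\xi$ lying in $N_\xi$.

\begin{lemma}\label{traces}
If $T$ is stationary in $N$, then $T_\xi$ is stationary in $N_\xi$ for all large enough successor $\xi<\eta$.
\end{lemma}
\begin{proof}
Suppose that the set $J$ of successors $\xi$ for which this fails is unbounded in $\eta$.
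For $\xi\in J$, fix a club in $N_\xi$ disjoint from $T_\xi$.
The function sending $\gamma$ to the next point of that club is $\varphi^\xi_{i_\xi}$ for some $i_\xi<\lambda_\xi$.
So no nonzero element of $T_\xi$ is closed under $\varphi^\xi_{i_\xi}$.
By Lemma~\ref{cover}, there is $x\in V$, a subset of $\lambda$ of size $\le\kappa$, with $i_\xi\in j_\xi(x)$ for all $\xi\in J$.

Pick $\beta\in T\cap C(j_\eta(x))$, and then $\xi\in J$ such that $\beta=j_{\xi,\eta}(\bar\beta)$ for some $\bar\beta$.
For every $\gamma<\bar\beta$, Rule~(a) and (R3) give
$$j_{\xi,\eta}(\varphi^\xi_{i_\xi}(\gamma))=F_\eta(j_{\xi,\eta}(i_\xi),\xi,j_{\xi,\eta}(\gamma))<\beta.$$
So $\bar\beta$ is a nonzero element of $T_\xi$ closed under $\varphi^\xi_{i_\xi}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{reflection}
In $N$, every collection of fewer than $\eta$ stationary subsets of $\mu_\eta$ reflects simultaneously.
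\end{theorem}
\begin{proof}
Let $\langle T^n\mid n<\sigma\rangle\in N$ be such a collection, with $\sigma<\eta$.
By Lemma~\ref{critical}, we may shrink each $T^n$ in $N$ so that all its points have the same $M_\eta$-cofinality $\tau_n<\kappa_\eta$.
By Lemma~\ref{traces} and the regularity of $\eta$, there is a successor $\xi=\zeta+1$ such that, for all $n<\sigma$,
$\tau_n<\kappa_\zeta$ and $T^n_\xi$ is stationary in $N_\xi$.
The points of $T^n_\xi$ have cofinality $\tau_n<\nu_\zeta$ in $M_\xi$.
So Lemma~\ref{Nxi}(3) gives $\beta<\mu_\xi$, of cofinality $\nu_\zeta$ in $N_\xi$, below which all the sets $T^n_\xi$ are stationary in $N_\xi$.

Work in $N_\xi$, and fix a club $e\s\beta$ of order type $\nu_\zeta$.
As $\kappa_\xi$ is regular in $N_\xi$ and $\nu_\zeta<\kappa_\xi$, neither $\beta$ nor any limit point of $e$ has $M_\xi$-cofinality $\kappa_\xi$.
By Lemma~\ref{width}, $j_{\xi,\eta}$ maps $e$ continuously onto a club in $j_{\xi,\eta}(\beta)$.
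Hence, in $N_\xi$, the ordinal $j_{\xi,\eta}(\beta)$ has uncountable cofinality, and every $T^n$ is stationary below it.
Both statements pass down to the inner model $N$.
\end{proof}

\section{Conclusion}

We can now assemble the results of the preceding sections.

\begin{cor}\label{final}
Suppose that $\gch$ holds, $\aleph_\delta$ is singular, $\eta=\cf(\delta)$, $1\le\alpha<\eta^+$, and $\kappa>\delta$ is $\alpha$-suitable.
Then there is a forcing extension, preserving all cardinals $\le\eta^+$, in which $\kappa=\aleph_\delta$ and Clauses (1)--(4) of Theorem~\ref{main} hold.
\end{cor}
\begin{proof}
Force over $N$ with $\add(\lambda_\eta,1)$. This adds no sequences of length $<\lambda_\eta$, and it forces $2^{<\lambda_\eta}=\lambda_\eta$.
As $\alpha\ge1$, we have $\mu_\eta<\lambda_\eta$, so no subsets of $\mu_\eta$ are added.
By Lemmas \ref{below}, \ref{above} and \ref{power} and Theorem~\ref{reflection}, the extension satisfies $\kappa_\eta=\aleph_\delta$ and Clauses (1)--(4).

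Since $N$ is a generic extension of $M_\eta$, the model $M_\eta$ satisfies that there is a forcing as required for $\kappa_\eta$.
The embedding $j_\eta$ fixes $\delta$, $\eta$ and $\alpha$. By elementarity, $V$ has such a forcing for $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pass to the extension given by Lemma~\ref{prep}, pick an $\alpha$-suitable cardinal above $\delta$, and apply Corollary~\ref{final}.
\end{proof}

\end{document}
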